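\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introA}{Theorem~\ref{thm:norm}}
\newtheorem*{introB}{Theorem~\ref{thm:vN}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\Gamma}
\newcommand{\ov}{\overline}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Norms and independence of signature cocycles]{Norms and Linear Independence of Higher-Order Signature Cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

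\begin{document}

\begin{abstract}
Cochran, Harvey and Horn attached bounded signature cocycles to unitary representations of quotients of a surface group, and proved that one sequence of them is linearly independent on the Johnson subgroup. In genus $g\geq3$ we compute the Gromov norm of every linear combination, and every integral, of the cocycles attached to one-dimensional representations. Up to the factor $g-1$, they embed the symmetric measures on the punctured character torus isometrically into the second bounded cohomology of each term of the Johnson filtration. We then show that the von Neumann cocycle of every free nilpotent quotient is non-trivial in bounded cohomology, and that any $r$ of these cocycles are linearly independent when $g\geq 6r+7$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact oriented surface of genus $g$ with one boundary component, let $\M$ be its mapping class group, and let $F=F_1\supset F_2\supset\cdots$ be the lower central series of $\pi_1(\Sigma)$. The kernels $\J(n)$ of the actions of $\M$ on $F/F_n$ form the \emph{Johnson filtration}. It begins with the Torelli group $\I=\J(2)$ and the Johnson subgroup $\K=\J(3)$.

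Generalizing Meyer's cocycle, Cochran, Harvey and Horn \cite{CHH} associated to a unitary representation $\psi$ of a characteristic quotient of $F$ a quasimorphism $\rho_\psi$ and a bounded $2$-cocycle $\sigma_\psi=\delta\rho_\psi$. These are defined on the mapping classes that act trivially on the quotient. For a group $J$, let $\widehat Q(J)$ be the space of quasimorphisms modulo bounded functions. By the exact sequence
$$
0\to H^1(J;\R)\to\widehat Q(J)\overset{\delta}\longrightarrow H^2_b(J;\R)\to H^2(J;\R),
$$
independence of the bounded classes $[\sigma_\psi]$ means independence of the $\rho_\psi$ modulo homomorphisms and bounded functions.

Two families are basic. The first consists of the cocycles $\sigma_\chi$ on $\I$, where $\chi$ lies in the torus $\T=\mathrm{Hom}(H_1(\Sigma),U(1))$. They satisfy $\sigma_1=0$ and $\sigma_{\ov\chi}=\sigma_\chi$. It is shown in \cite[Theorems 4.4, 5.4, 5.5]{CHH} that $|\sigma_\chi|\leq4g$, and that for $g\geq2$ one particular sequence of characters, of orders $4,4^2,4^3,\dots$, gives independent classes on $\K$. The second family consists of the von Neumann cocycles $\sigma_n=\delta\rho_n$ on $\J(n)$, which come from the regular representations of the groups $F/F_n$. The $\rho_n$ are independent as functions on homology cylinders \cite[Theorem 8.10]{CHH}. The examples used there are made by tying knots into a product, and are not mapping classes. To our knowledge no $\rho_n$ with $n\geq3$ was known to be unbounded on $\J(n)$.

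Call a subgroup of $\I$ \textbf{ample} if it contains a normal subgroup of $\I$ with amenable quotient. Each $\J(n)$ is ample, as is each term of the lower central or derived series of $\I$. For the first family we obtain a complete answer in genus at least three.

\begin{introA}
Suppose $g\geq3$ and $J\subset\I$ is ample. Let $\mu$ be a finite signed Borel measure on $\T\setminus\{1\}$, invariant under $\chi\mapsto\ov\chi$, with total variation $\|\mu\|$. Then the class of $\int\sigma_\chi\,d\mu(\chi)$ in $H^2_b(J;\R)$ has Gromov norm exactly $(g-1)\|\mu\|$.
\end{introA}

In particular, the two evident relations generate all linear relations among the $[\sigma_\chi]$. For the second family we prove the following.

\begin{introB}
Suppose $J\subset\J(N)$ is ample. Let $a_2,\dots,a_N$ be real numbers, not all zero, whose non-zero terms change sign $s$ times. If $s=0$ and $g\geq3$, or if $g\geq6s+13$, then $\sum a_n[\sigma_n]\neq0$ in $H^2_b(J;\R)$.
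\end{introB}

Thus every $\rho_n$ is a non-trivial quasimorphism arbitrarily deep in the Johnson filtration, and any $r$ of them are independent once $g\geq6r+7$. Two questions are left open: whether the whole sequence $[\sigma_n]$ is independent in a fixed genus, and whether Theorem~\ref{thm:norm} holds for $g=2$.

The spaces $H^2_b(J;\R)$ are infinite-dimensional by work of Bestvina and Fujiwara \cite{BF}, so the issue is the behavior of these particular classes. The connection between twisted signatures and Maslov indices is due to Meyer \cite{Me} and, for braids, to Gambaudo and Ghys \cite{GG} and Cimasoni and Conway \cite{CC}. Burger and Iozzi \cite{BI} proved an independence theorem for bounded K\"ahler classes of Zariski dense representations into $SU(p,q)$ with $p\neq q$. It does not apply to the $\sigma_\chi$, for which $p=q=g-1$. The problem of extending the $\M$-invariant quasimorphisms of \cite{CHH} from $\I$ to $\M$ was recently solved in \cite{KKMMM}.

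Theorem~\ref{thm:norm} is proved in Section~\ref{sec:char}, using unipotent elements whose sign can be prescribed as a function of $\chi$. This method is not available for $\sigma_n$ in general, since $\J(4)$ contains no Dehn twists. Instead, we show in Section~\ref{sec:vN} that a relation in bounded cohomology forces an identity among Bergman kernels of nilpotent covers. In Section~\ref{sec:calc} we degenerate this identity to a Vandermonde system.

\section{The signature cocycles and bounded cohomology}

We recall the definitions from \cite[Sections 2, 3]{CHH}. The closed $3$-manifold $N_f$ is the Dehn filling of the mapping torus of $f$ that kills $\{*\}\times S^1$, where $*\in\partial\Sigma$. Then $\rho_\chi(f)$ is the Atiyah--Patodi--Singer invariant of $(N_f,\chi)$, and $\rho_n(f)$ is the Cheeger--Gromov invariant of $\pi_1(N_f)\to F/F_n$. Let $D$ be a pair of pants. Capping off, near $\partial\Sigma\times D$, the $\Sigma$-bundle over $D$ with monodromies $f$ and $h$ gives a $4$-manifold $W(f,h)$ with boundary $N_f\sqcup N_h\sqcup-N_{fh}$. The number
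$$
\sigma_\psi(f,h)=\rho_\psi(f)+\rho_\psi(h)-\rho_\psi(fh)
$$
is the twisted (or $L^2$) signature of $W(f,h)$ minus its ordinary signature. The latter is zero for $f,h\in\I$ \cite[Theorem 4.8]{CHH}.

The \textbf{Gromov norm} of a bounded class is the infimum of the supremum norms of its representatives. We use three standard facts.

\begin{itemize}
\item[(B1)] Restriction to a normal subgroup with amenable quotient is an isometric injection on $H^2_b(-;\R)$ \cite[Section 8.6]{Mo}. Hence so is restriction from $\I$ to an ample subgroup.
\item[(B2)] For a bounded $2$-cocycle $\sigma$, put
$$
\beta(f)=\lim_{k\to\infty}\frac1k\sum_{j=1}^{k-1}\sigma(f,f^j),\qquad \widehat\sigma=\sigma-\delta\beta .
$$
The error at the $k$th stage is at most $\|\sigma\|_\infty/k$. The cocycle $\widehat\sigma$ depends only on $[\sigma]$, and $\|\widehat\sigma\|_\infty\leq2\|[\sigma]\|$. When $\sigma=\delta\rho$, it is the coboundary of the homogenization of $\rho$. See \cite[Lemmas 2.21, 2.58]{Ca} for this case; the general case follows by pulling back to a free group.
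\item[(B3)] A bounded function $b$ satisfies $\|b\|_\infty\leq\|\delta b\|_\infty$, since $2b(f)=b(f^2)+\delta b(f,f)$. So on a countable group, a pointwise limit of uniformly bounded cocycles that are trivial in $H^2_b$ is trivial in $H^2_b$.
\end{itemize}

\section{The norms of the cocycles of one-dimensional representations}\label{sec:char}

\begin{theorem}\label{thm:norm}
Suppose $g\geq3$ and $J\subset\I$ is ample. Let $\mu$ be a finite signed Borel measure on $\T\setminus\{1\}$, invariant under $\chi\mapsto\ov\chi$. Then the class of $\sigma_\mu=\int\sigma_\chi\,d\mu$ in $H^2_b(J;\R)$ has Gromov norm $(g-1)\|\mu\|$. Moreover $\sup_{\K\times\K}|\widehat\sigma_\mu|=(2g-2)\|\mu\|$.
\end{theorem}

The integral exists because $\sigma_\chi(f,h)$ is a bounded semialgebraic function of $\chi$. Before giving the proof we record the case of finite support.

\begin{corollary}
Let $\chi_1,\dots,\chi_r$ be non-trivial characters, no two equal or conjugate. For $g\geq3$ the classes $[\sigma_{\chi_i}]$ are linearly independent on every ample subgroup. The homogenization of $\sum a_i\rho_{\chi_i}$ on $\K$ has defect exactly $(2g-2)\sum|a_i|$.
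\end{corollary}

\subsection{The Maslov cocycle}
Let $\ov\Sigma$ be the closed surface and let $\Lambda=\Z[H_1(\Sigma)]$, viewed as a ring of functions on $\T$. For $\chi\neq1$, the space $V_\chi=H_1(\ov\Sigma;\C_\chi)$ has dimension $2g-2$. The group $\I$ acts on it, preserving the nondegenerate skew-hermitian intersection form $\lambda$, which we take to be linear in the first variable. A separating curve, once lifted to the homology cover, gives a class $v\in V_\chi$ for all $\chi$ simultaneously. With a suitable convention its Dehn twist acts by $x\mapsto x+\lambda(x,v)v$; compare \cite{CP}.

Let $\tau$ be the Maslov index of a triple of Lagrangians in $V_\chi$. It is an invariant cocycle, it satisfies $|\tau|\leq g-1$, and it is locally constant on pairwise transverse triples.

\begin{lemma}\label{lem:maslov}
With a suitable sign convention for $\tau$, and for any Lagrangian $o\subset V_\chi$, the cocycles $\sigma_\chi$ and $m_\chi(f,h)=\tau(f^{-1}o,o,ho)$ define the same class in $H^2_b(\I;\R)$.
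\end{lemma}

\begin{proof}
The manifold $N_f$ is obtained from the mapping torus $\ov M_f$ of $f$ on $\ov\Sigma$ by one surgery, on a circle where $\chi$ is trivial. The trace of this surgery has a single handle, so $|\rho_\chi(f)-\rho(\ov M_f,\chi)|\leq2$. The coboundary of $\rho(\ov M_f,\chi)$ is the twisted signature of the $\ov\Sigma$-bundle over $D$. By \cite{Me} this is, up to a universal sign, the Meyer cocycle of the unitary group of $V_\chi$. That cocycle is the Maslov cocycle of the graphs in $(V_\chi,-\lambda)\oplus(V_\chi,\lambda)$ \cite{GG,CC}; in other words, its base Lagrangian is the diagonal. Moving the base Lagrangian to $o\oplus o$ changes it by the coboundary of a bounded function and gives $m_\chi$.
\end{proof}

\subsection{Unipotent elements of prescribed sign}
The device of conjugating separating twists by bounding pair maps, used in the next lemma, appears for finite abelian covers in the work of Looijenga \cite{Lo}.

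\begin{lemma}\label{lem:ideal}
Suppose a pair of pants divides $\ov\Sigma$ into subsurfaces $W_1,W_2,W_3$ of positive genus. Let $w_i$ be the class of $\partial W_i$, and let $I_i$ be the augmentation ideal of $\Z[H_1(W_i)]$. For each $r$ in the ideal $(I_1I_2I_3)^2$ of $\Lambda$, some element of $\K$ acts on every $V_\chi$ by
$$
x\mapsto x+(r+\ov r)(\chi)\,\lambda(x,w_1)w_1 .
$$
\end{lemma}

\begin{proof}
Choose lifts and orientations so that $w_1+w_2+w_3=0$. All $\lambda(w_i,w_j)$ vanish. For $\{i,j,k\}=\{1,2,3\}$ put
$$
N_{ij}(r)=r\lambda(\cdot,w_j)w_i+\ov r\lambda(\cdot,w_i)w_j .
$$
Let $A_{ij}$ be the set of $r\in\Lambda$ for which a single element of $\K$ acts as $1+N_{ij}(r)$ for all $\chi$. It is an additive group, and $A_{ji}=\ov{A_{ij}}$. It contains $1$, as one sees by composing the twist on $\partial W_k$ with the inverse twists on $\partial W_i$ and $\partial W_j$. Also
\begin{equation}\label{eq:sum}
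N_{ij}(r)+N_{ik}(r)=-(r+\ov r)\lambda(\cdot,w_i)w_i .
\end{equation}
Given $h\in H_1(W_j)$, slide $W_i$ around a loop in $W_j$ of class $h^{\pm1}$. This is an element of $\I$ which, up to a common scalar of modulus one, fixes $w_k$ and multiplies $w_i$ by $h$. Conjugation by it preserves $\K$, fixes the right side of \eqref{eq:sum}, and sends $N_{ik}(r)$ to $N_{ik}(rh)$. So it sends $N_{ij}(r)$ to $N_{ij}(r)-N_{ik}(r(h-1))$. Thus $A_{ij}I_j\subset A_{ik}$ and, after applying the involution, $A_{ij}I_i\subset A_{kj}$.

It follows that $A_{12}$ is stable under multiplication by $I_2I_3$ and by $I_1I_3$, and so contains $I_1I_2I_3^2$. The latter is an ideal of $\Lambda=\bigotimes_i\Z[H_1(W_i)]$. Likewise $A_{13}\supset I_1I_2^2I_3$. Both contain $(I_1I_2I_3)^2$, and \eqref{eq:sum} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:chart}
Let $g\geq3$ and $\chi_0\neq1$. There are classes $v_1,\dots,v_g$ of separating curves, an element $k\in\K$, and $d\in\Lambda$ with $d\geq0$ on $\T$, $d(1)=0$ and $d(\chi_0)>0$, such that:
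\begin{enumerate}
\item on $O=\{d>0\}$, the subspaces $L=\operatorname{span}(v_i)$ and $kL$ are transverse Lagrangians;
\item for each $r\in\Lambda$, some $u(r)\in\K$ acts on every $V_\chi$ as $1+(r+\ov r)\,d\sum_i\lambda(\cdot,v_i)v_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a symplectic basis $\alpha_i,\beta_i$ with $\chi_0(\alpha_i)\neq1$ for all $i$. To do this, arrange it for $i=1$, add $\alpha_1$ to the other $\alpha_i$ where necessary, and adjust $\beta_1$. Realize the basis on disjoint one-holed tori, with boundary classes $v_i$. Put $d_0=\prod|1-\alpha_i|^2$.

Where $d_0>0$, the $v_i$ are independent in $H_1(\Sigma;\C_\chi)\subset\C^{2g}$, being non-zero and supported on different pairs of coordinates. Their only relation in $V_\chi$ comes from $\partial\Sigma$, so they span a Lagrangian $L$. Apply Lemma~\ref{lem:ideal} with $W_1$ equal to each torus in turn, dividing the other tori between $W_2$ and $W_3$. This gives (2) for any real multiple $d\in d_0\Lambda$.

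Next we claim that classes of separating curves span $V_{\chi_0}$. Take a basis $x_i$ of $F$ consisting of simple loops, any two of which cross once. Each $[x_i,x_j]$ bounds a one-holed torus. Its class is $\pm\big((\chi_0(x_j)-1)e_i-(\chi_0(x_i)-1)e_j\big)$, and these vectors span the space of twisted cycles in $\C^{2g}$.

Let $A$ be the sum of the operators $\lambda(\cdot,v)v$ over this spanning set. The real Zariski closure of the image of $\K$ contains the one-parameter group of each summand, and hence contains $e^{tA}$. The form $\lambda(Ax,x)=-\sum|\lambda(x,v)|^2$ is definite, so $e^{tA}L$ is transverse to $L$ for small $t\neq0$. Transversality is Zariski open, so $kL$ is transverse to $L$ at $\chi_0$ for some $k\in\K$. Take
$d=d_0\,|\det(\lambda(v_i,kv_j))_{i,j<g}|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
By (B1) we may take $J=\K$. Choose the base Lagrangian in Lemma~\ref{lem:maslov} to be a Borel function of $\chi$. Since $\widehat\sigma_\chi=\widehat m_\chi$, the formula in (B2) writes $\sigma_\chi-m_\chi$ as the coboundary of a function that is uniformly bounded and Borel in $\chi$. Integration gives $\|[\sigma_\mu]\|\leq(g-1)\|\mu\|$. By (B2), it remains to show that $\sup\widehat\sigma_\mu\geq(2g-2)\|\mu\|$. Write $\mu=\eta|\mu|$, where $\eta(\chi)=\eta(\ov\chi)=\pm1$.

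\smallskip
\noindent\emph{Claim.} Let $O$ be as in Lemma~\ref{lem:chart}, let $f,h\in\K$, and let $\epsilon>0$. There are $f',h'\in\K$ which act on $V_\chi$ as $f,h$ do for all $\chi\notin O$, and which satisfy
$$
\int_O\big|\widehat\sigma_\chi(f',h')-(2g-2)\eta(\chi)\big|\,d|\mu|<\epsilon .
$$

The Claim implies the theorem. Indeed, finitely many sets $O$ cover all but an arbitrarily small part of $|\mu|$, and we apply the Claim to each in turn. A step does not alter $\widehat\sigma_\chi=\widehat m_\chi$ outside its own set, and $|\widehat\sigma_\chi|\leq2g-2$ everywhere.

To prove the Claim, put $u=u(r)$ and $L(t)=u^tkL$. Consider $\chi\in O$ with $(r+\ov r)(\chi)\neq0$. The Lagrangians transverse to $L$ form an affine space of hermitian forms, on which $u$ acts as translation by a definite form. Hence $L$ and the $L(t)$ are pairwise transverse, and
$$
\tau(L(t),L,L(t'))=\pm(g-1)\sgn\big((r+\ov r)(\chi)\big)\sgn(t'-t)
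$$
with a universal sign. Positive rational multiples of the functions $r+\ov r$ are dense in the even continuous real functions on $\T$. So we may choose $r$ such that, after discarding a subset of $O$ of small measure,
\begin{equation}\label{eq:order}
\tau(L(t),L,L(t'))=(g-1)\eta(\chi)\sgn(t'-t).
\end{equation}

Any given Lagrangian is transverse to $L(t)$ for all but finitely many $t$. For the relevant determinant is a polynomial in $t$, and it is non-zero at $t=\sqrt{-1}$, where $L(t)$ contains no non-zero isotropic vector. Replace $f,h$ by $fu^j,hu^j$ with $j$ large, and discard another small set. We may then assume that $fL(2)$ is transverse to $L(1)$ and that $hL(4)$ is transverse to $L(3)$.

Let $u_t=u^tk\,u(1)\,k^{-1}u^{-t}$. As $M\to\infty$, the powers $u_t^{\pm M}$ converge to the constant map $L(t)$, locally uniformly on the Lagrangians transverse to $L(t)$. Put
$$
f'=u_1^Mfu_2^M,\qquad h'=u_3^Mhu_4^M .
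$$
None of these changes affects $V_\chi$ for $\chi\notin O$. For each fixed $j\geq1$, the images of $L$ under the $j$th powers of $f'$, $h'$, $f'h'$ tend to $L(1)$, $L(3)$, $L(1)$ respectively. Its images under their inverses tend to $L(2)$, $L(4)$, $L(4)$. Now compute $\widehat m_\chi$ with base Lagrangian $L$, using the uniform error bound in (B2). We find that $\widehat\sigma_\chi(f',h')$ tends to
$$
\tau(L(2),L,L(3))-\tau(L(2),L,L(1))-\tau(L(4),L,L(3))+\tau(L(4),L,L(1)).
$$
By \eqref{eq:order} this equals $(2g-2)\eta(\chi)$. The Claim follows by dominated convergence.
\end{proof}

\section{The von Neumann cocycles and Bergman kernels}\label{sec:vN}

\begin{theorem}\label{thm:vN}
Suppose $J\subset\J(N)$ is ample. Let $a_2,\dots,a_N$ be real numbers, not all zero, whose non-zero terms change sign $s$ times. If $s=0$ and $g\geq3$, or if $g\geq6s+13$, then $\sum a_n[\sigma_n]\neq0$ in $H^2_b(J;\R)$.
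\end{theorem}

\begin{corollary}
For $g\geq3$ and $N\geq n\geq2$, the restriction of $\rho_n$ to $\J(N)$ is not within bounded distance of a homomorphism. For $g\geq6r+7$, any $r$ of the classes $[\sigma_2],\dots,[\sigma_N]$ are linearly independent in $H^2_b(\J(N);\R)$.
\end{corollary}

Let $X$ be the complement of $m\geq3$ points in $\C$. Put $\G_n=\pi_1(X)/\pi_1(X)_n$, and let $X_n$ be the corresponding cover. Let $K_n$ be its \textbf{Bergman kernel}, that is, the reproducing kernel of its square-integrable holomorphic $1$-forms. Define
$$
Q_n(z,w)=\sum_{\gamma\in\G_n}K_n(z,\gamma w)^2 .
$$
This is a holomorphic quadratic differential on $X$ in $z$, and the conjugate of one in $w$. In this section we prove the following, whose first part is the case $s=0$ of the theorem.

\begin{proposition}\label{prop:reduce}
Suppose $3\leq m\leq g$ and $\sum a_n[\sigma_n]=0$ on an ample subgroup $J\subset\J(N)$.
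\begin{enumerate}
\item If all $a_n\geq0$ then all $a_n=0$.
\item $\sum a_nQ_n$ vanishes identically, for every $X$ as above.
\end{enumerate}
\end{proposition}

\subsection{Passage to braids and to finite covers}
Embed a disk with $m$ holes, $S$, in the interior of $\Sigma$ with connected complement. This is possible since $m\leq g$. Then $\pi_1(S)$ is a free factor of $F$, so $\G_n$ injects into $F/F_n$. The pure braid group $P$ is a direct factor of the mapping class group of $S$, and so maps to $\M$. Twists on curves in $S$ act on $H_1(\Sigma)$ by commuting transvections, so $[P,P]$ maps into $\I$. Hence some normal subgroup $P_0$ of $[P,P]$ with amenable quotient maps into $J$. By (B1), applied twice, $H^2_b(P;\R)$ injects into $H^2_b(P_0;\R)$.

For $f,h\in P_0$, the manifold $W(f,h)$ is the union along $\partial S\times D$ of an $S$-bundle $E(f,h)$ over $D$ and a piece that, with its coefficient system, is independent of $f$ and $h$. Every component of $\partial S$ has infinite order in $\G_n$, so $\partial S\times D$ is $L^2$-acyclic. The $L^2$ intersection form therefore splits, and $\sigma_n(f,h)$ is the $L^2$-signature of $E(f,h)$ plus a constant. The constant is trivial in $H^2_b$.

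Let $q$ run through the factorials, and let $\G_{n,q}$ be the quotient of $\G_n$ by the subgroup generated by $q$th powers. These groups are finite, and the kernels are nested and characteristic with trivial intersection. Each boundary curve has order $q$ in $\G_{n,q}$. Let $\ov S_{n,q}$ be the corresponding cover of $S$ with its boundary circles capped off. Its genus is $O(|\G_{n,q}|)$.

By the theorem of L\"uck and Schick \cite{LS}, the $L^2$-signature of a compact $4$-manifold with boundary is the limit of the signatures, divided by the degrees, along such a tower of finite covers. The number of capped circles is $o(|\G_{n,q}|)$, so by Mayer--Vietoris the capping does not affect the limit. Thus $[\sigma_n]$ is represented on $P_0$ by
\begin{equation}\label{eq:LS}
\lim_{q\to\infty}|\G_{n,q}|^{-1}\sigma_M(\tilde f,\tilde h),
\end{equation}
where $\sigma_M$ is Meyer's cocycle and $\tilde f,\tilde h$ are the based lifts to $\ov S_{n,q}$.

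\subsection{A harmonic representative}
For $Z,Z'$ in the Siegel space of genus $p$, put
$$
\phi(Z,Z')=\im\operatorname{tr}\log\frac{Z-\ov{Z'}}{2i},\qquad
c(Z_0,Z_1,Z_2)=\phi(Z_0,Z_1)+\phi(Z_1,Z_2)+\phi(Z_2,Z_0).
$$
The matrix has positive definite real part, so $|\phi|\leq p\pi/2$. The function $c$ is an alternating $\mathrm{Sp}(2p,\R)$-invariant cocycle, and is pluriharmonic in each variable. Its restriction to an orbit represents $\kappa[\sigma_M]$ in bounded cohomology, where $\kappa\neq0$ does not depend on $p$ \cite{BG}.

Let $U$ be the universal cover of the space of ordered configurations of $m$ points in $\C$. A point of $U$ makes $\ov S_{n,q}$ into a marked Riemann surface, branched over the sphere. This gives a holomorphic period map $Z_{n,q}$ from $U$ to Siegel space. Let $c_{n,q}$ be the pullback of $c$ to $U^3$, divided by $|\G_{n,q}|$. Every braid lifts to the characteristic cover $\ov S_{n,q}$, so $c_{n,q}$ is invariant under all of $P$.

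The functions $c_{n,q}$ are uniformly bounded and separately pluriharmonic. A subsequence therefore converges locally, with all derivatives, to a cocycle $c_n$ with the same properties. By \eqref{eq:LS} and (B3), the class of $c_n$ restricts to $\kappa[\sigma_n]$ on $P_0$.

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
By the above, $C=\sum a_nc_n$ represents zero in $H^2_b(P;\R)$. A generic complex line through a given configuration meets the configuration space in a hyperbolic surface $\mathbb D/\Pi$ of finite area. Pull $C$ back to $\mathbb D^3$. Being bounded and separately harmonic, it is the Poisson integral of a $\Pi$-invariant alternating $L^\infty$ cocycle on $(\partial\mathbb D)^3$.

The action of $\Pi$ on $\partial\mathbb D$ is amenable and doubly ergodic. By the theorem of Burger and Monod \cite{BM,Mo}, the Poisson transform therefore identifies the space of such cocycles with $H^2_b(\Pi;\R)$. Hence $C$ vanishes identically on $\mathbb D^3$.

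Apply $\partial_{z_0}\partial_{\bar z_1}$ and put $z_0=z_1$. Only the term $\phi(Z_0,Z_1)$ contributes, and it gives a universal non-zero multiple of the Siegel metric $-\partial\bar\partial\log\det\im Z$. Since the line was generic, we conclude that
\begin{equation}\label{eq:forms}
\sum a_n\omega_n=0\quad\text{on }U,
\end{equation}
where $\omega_n=\lim_q\omega_{n,q}$, and $\omega_{n,q}\geq0$ is the pullback of the Siegel metric divided by $|\G_{n,q}|$.

For (1), take $m=3$ and the line of configurations $(0,1,z)$. If some $a_n>0$ then $\omega_n=0$. By the derivative estimates for bounded harmonic functions, the $\omega_{n,q}$ are bounded by a fixed multiple of the hyperbolic metric of $\C\setminus\{0,1\}$. So their total areas tend to zero.

On the other hand, after a finite base change the family of covers extends to a family of admissible covers over $\ov{\mathcal M}_{0,4}$. Up to a universal constant, the total area is the degree of its Hodge bundle, divided by $|\G_{n,q}|$ and by the degree of the base change. By Mumford's formula $12\lambda_1=\kappa_1+\delta$ \cite{HM}, twelve times the degree is at least the self-intersection of the relative dualizing sheaf. That sheaf is the pullback of $\omega_\pi+(1-1/q)\sum s_i$ from the universal four-pointed rational curve. Since $(\omega_\pi+\sum s_i)^2=1$, the normalized degrees have lower limit at least $1/12$. This is a contradiction.

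For (2), let $\nu$ be a smooth, compactly supported Beltrami differential on $X$. It determines a tangent vector to $U$. By Rauch's variational formula, the squared Siegel length of its image is a universal multiple of $\sum_{i,j}|\int\varphi_i\varphi_j\nu|^2$, where $\{\varphi_i\}$ is an orthonormal basis of holomorphic forms on $\ov S_{n,q}$. Thus, up to that constant,
$$
\omega_{n,q}(\nu,\nu)=\iint_{X\times X}Q_{n,q}(z,w)\,\nu(z)\ov{\nu(w)},
$$
where $Q_{n,q}$ is formed like $Q_n$ from the Bergman kernel of $\ov S_{n,q}$. By Lemma~\ref{lem:kazhdan} of the Appendix, $Q_{n,q}\to Q_n$ pointwise and locally boundedly. So \eqref{eq:forms} says that the hermitian form with kernel $\sum a_nQ_n$ vanishes on every $\nu$. By polarization the kernel is zero.
\end{proof}

\section{Calculations on a degenerating family}\label{sec:calc}

We now evaluate $Q_n$ on a chain of identical blocks joined by long necks. The argument is a version, for infinite covers, of the classical degeneration formulas for such kernels \cite{Fay}. Here $G$ always denotes the minimal positive Green function of a cover, with $-\Delta G(\cdot,x)=\delta_x$. Its finiteness is a consequence of the estimates below. The Bergman kernel is a universal multiple of $\partial_z\partial_{\bar w}G$ \cite{Su}, and we drop that constant.

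\subsection{Blocks and chains}
Fix a set $A$ of six points in the cylinder $\C/\Z$ with $|\im z|<1$, and let $B=(\C/\Z)\setminus A$. The part $|\im z|\leq1$ is a \textbf{block}, and its two boundary circles are its \textbf{walls}. For $k\geq1$ and $\ell\geq1$ put
$$
X=(\C/\Z)\setminus\bigcup_{j=0}^k\big(A+ij(\ell+2)\big).
$$
It consists of blocks $0,\dots,k$, two ends, and \textbf{necks} $1,\dots,k$ of length $\ell$, where neck $j$ lies just below block $j$. It is the complement of $m=6k+7$ points in $\C$. Over a neck lies a union of infinite strips, and over a cusp lies a union of half-planes.

The group $\pi_1(X)$ has a basis made of horizontal loops $b_0,\dots,b_{k+1}$, with $b_j$ just below block $j$ and $b_{k+1}$ at the top, together with loops around five of the six punctures in each block. The group of each block is generated by part of this basis.

Let $\G_n^B=\pi_1(B)/\pi_1(B)_n$, and work for the moment on the $\G_n^B$-cover of $B$. Let $e^-$ and $e^+$ be base lifts of the lower and upper walls, with stabilizers $\langle b^-\rangle$ and $\langle b^+\rangle$. For a lift $e$ of a wall, put $h_e(z)=\int_eG(z,s)\,ds$. Define
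$$
x_n(z)=\sum_{e\text{ upper}}(\partial_zh_e)^2,\qquad
x'_n(w)=\sum_{e\text{ lower}}(\partial_{\bar w}h_e)^2,\qquad
y_n=\sum_{\gamma\in\langle b^-\rangle\backslash\G^B_n/\langle b^+\rangle}\Big(\int_{e^-}h_{\gamma e^+}\Big)^2 .
$$

\begin{proposition}\label{prop:neck}
Fix $z$ in the interior of block $0$ and $w$ in the interior of block $k$, each in the coordinates of its own block. There is a universal constant $c_0>0$ such that
$$
\lim_{\ell\to\infty}\ell^{3k}Q_n(z,w)=c_0^k\,x_n(z)\,y_n^{k-1}\,x_n'(w).
$$
\end{proposition}

\begin{lemma}\label{lem:xy}\
\begin{enumerate}
\item $\infty>y_2>y_3>\cdots>0$, and $\sum_eh_e^2$ is locally bounded.
\item The function $x_n$ extends holomorphically from the block to $B$, and tends to $-1/4$ as $\im z\to+\infty$. Likewise $x_n'$ extends antiholomorphically, and tends to $-1/4$ as $\im w\to-\infty$.
\end{enumerate}
\end{lemma}

We first show that these imply the theorem.

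\begin{proof}[Proof of Theorem~\ref{thm:vN}]
The case $s=0$ is Proposition~\ref{prop:reduce}(1). Suppose $g\geq6s+13$ and $\sum a_n[\sigma_n]=0$. Proposition~\ref{prop:reduce}(2) applies to the chains with $1\leq k\leq s+1$. By Proposition~\ref{prop:neck}, $\sum a_nx_n(z)y_n^{k-1}x'_n(w)=0$ for these $k$. Continue analytically, and let $z$ and $w$ tend to the two ends of $B$. This gives $\sum a_np(y_n)=0$ for every polynomial $p$ of degree at most $s$. The $y_n$ are strictly decreasing, so by placing a root at each change of sign we can arrange that $a_np(y_n)>0$ whenever $a_n\neq0$. This is a contradiction.
\end{proof}

\subsection{Estimates for Green functions}
To \textbf{cut} a neck is to replace it by two half-infinite cylinders, and to replace each strip over it by two half-planes. Let $\D_j$ be the operator that acts on functions on the two boundary lines of each strip over neck $j$ by the Fourier multiplier
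$$
\begin{pmatrix}|\xi|-\xi\coth\ell\xi&\xi/\sinh\ell\xi\\ \xi/\sinh\ell\xi&|\xi|-\xi\coth\ell\xi\end{pmatrix}.
$$
This is the Dirichlet-to-Neumann operator of the two half-planes minus that of the strip. Its off-diagonal convolution kernel is
$$
t_\ell(x)=\ell^{-2}t(x/\ell),\qquad t(x)=\tfrac\pi4\operatorname{sech}^2(\pi x/2).
$$
All four kernels are bounded by a constant times $\mathcal P_j(x)=(\ell^2+x^2)^{-1}$. For the diagonal ones, scale to $\ell=1$ and integrate by parts twice.

\begin{lemma}\label{lem:fourier}
Compose, alternately, Green functions (with any necks cut) and kernels $\mathcal P_j$, integrating each intermediate variable over all lifts of a specified wall. Average the first variable over a lift of a small circle in a block, and the last over the $\gamma$-translate of another such lift. Call the result $I(\gamma)$. Suppose there are $p$ factors $\mathcal P_j$, belonging to $d$ different necks, and that at most four arguments of the Green functions lie over any one block. Then
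$$
\sum_{\gamma\in\G_n}I(\gamma)^2\leq C\ell^{-2p-d},
$$
with $C$ independent of $\ell$.
\end{lemma}

\begin{proof}
All kernels are non-negative. Passing to the homology cover sums $I$ over the fibers of $\G_n\to\G_2$, which can only increase the sum of squares. So assume $n=2$. By Plancherel's theorem the sum is $\int|\widehat I(\theta)|^2d\theta$, taken over $\theta\in H^1(X;\R/\Z)$. Here $\widehat I(\theta)$ is the same composition of operators, acting on sections of the flat line bundle with holonomy $\theta$. To justify this, replace $-\Delta$ by $-\Delta+\epsilon$, which makes the kernels summable. The bounds below are uniform in $\epsilon$, and we let $\epsilon\downarrow0$ by monotone convergence.

Write $\|\cdot\|$ for distance to $\Z$. Let $\varepsilon_i$ be the largest value of $\|\theta\|$ on the five chosen puncture loops of block $i$. On a half-infinite cylinder with holonomy $\theta$, Fourier series give $\int|\nabla u|^2\geq2\pi\|\theta\|\int_\partial|u|^2$. Apply this at a puncture, and apply the trace and Poincar\'e inequalities to $|u|$ on a compact core of the block. For a fixed circle in block $i$ we obtain
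$$
\int_{\text{circle}}|u|^2\leq C\varepsilon_i^{-1}\int|\nabla u|^2 .
$$
A Green operator between circles in blocks $i$ and $i'$ is the composition of one such trace map with the adjoint of another. So its norm is at most
\begin{equation}\label{eq:green}
C(\varepsilon_i\varepsilon_{i'})^{-1/2}.
\end{equation}
The multiplier of $\mathcal P_j$ is $\pi\ell^{-1}e^{-\ell|\xi|}$, so its twisted norm is $\pi\ell^{-1}e^{-2\pi\ell\|\theta(b_j)\|}$. Therefore
$$
|\widehat I(\theta)|^2\leq C\ell^{-2p}\prod_i\varepsilon_i^{-4}\prod_je^{-4\pi\ell\|\theta(b_j)\|},
$$
where $j$ runs over the $d$ necks. The factors depend on disjoint sets of coordinates. Each $\varepsilon_i^{-4}$ is integrable over a $5$-torus, and each exponential has integral $O(1/\ell)$.
\end{proof}

\begin{lemma}\label{lem:resolvent}
Let $G$ be the Green function with any necks other than neck $j$ cut, and let $G'$ be the Green function after also cutting neck $j$. For points outside the open neck,
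$$
G=G'+G'\D_jG=G'+G\D_jG' .
$$
\end{lemma}

\begin{proof}
Let $u=G(\cdot,x)$, with $x$ outside the closed neck. On each strip over the neck $u$ is bounded and harmonic, so it is determined by its boundary values. Define $\tilde u$ on the cut cover to be $u$ away from these strips, and to be the Poisson integral of its boundary values on each new half-plane. The jump in the normal derivative gives $-\Delta\tilde u=\delta_x+\D_ju$, where the last term is a density on the walls. So $v=\tilde u-G'(\delta_x+\D_ju)$ is harmonic.

By Lemma~\ref{lem:fourier} and Harnack's inequality, the functions $u$, $G'\delta_x$ and $G'\mathcal P_ju$ tend to zero at infinity over compact subsets of the base. On half-planes far enough out in the cusps, each term of $v$ is the Poisson integral of its boundary values. The maximum principle now gives $v=0$. The second identity follows by symmetry of the kernels, and both extend to the walls by continuity.
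\end{proof}

\subsection{The asymptotic formula}

\begin{proof}[Proof of Lemma~\ref{lem:xy}]
By Plancherel's theorem on the $5$-torus $\theta(b^\pm)=0$ and \eqref{eq:green}, we have $y_2\leq C\int\varepsilon^{-2}<\infty$. The same argument, with only one of the conditions $\theta(b^\pm)=0$, bounds the sum of the squares of the averages of the $h_e$ over a small circle.

For an upper wall $e$, let $E_e$ be obtained from $h_e$ by adding $\im z-1$ on the half-plane above $e$. It is positive and harmonic everywhere. Harnack's inequality shows that $\sum E_e^2$ converges locally uniformly. So $\sum h_e^2$ is locally bounded, and $\sum(\partial_zE_e)^2$ is the required extension of $x_n$. On the half-plane above $e^+$, the vector $(h_e)_e$ is the Poisson integral of a bounded function with values in the space of square-summable sequences. Its gradient is therefore $O(1/\im z)$. Thus $x_n\to(\partial_z\im z)^2=-1/4$. Lower walls are treated in the same way.

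Finally, $b^-$ and $b^+$ are independent in homology, so $\langle b^-\rangle\times\langle b^+\rangle$ acts freely on every $\G_n^B$. It follows that the positive number attached to a double coset at level $n$ is the sum of those attached to the double cosets over it at level $n+1$. There is more than one of these, since distinct elements of $\pi_1(B)_n/\pi_1(B)_{n+1}\neq1$ give distinct double cosets. Hence $y_n>y_{n+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:neck}]
Let $G^{\leq j}$ be the Green function of the part below neck $j+1$ after that neck is cut, so that $G^{\leq k}=G$. Let $G^j$ be the Green function of block $j$ with its adjacent necks cut, extended by zero to the other blocks. Applying Lemma~\ref{lem:resolvent} to necks $1,\dots,k$ in turn gives
$$
G(z,\gamma w)=\big(G^0\D_1G^{\leq1}\D_2\cdots\D_kG^{\leq k}\big)(z,\gamma w).
$$
The second argument of $G^{\leq j}$ lies over block $j$, so we may substitute $G^{\leq j}=G^j+G^{\leq j}\D_jG^j$. Do this from right to left. We obtain the main term $G^0\D_1G^1\cdots\D_kG^k$ and the error terms
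$$
G^0\D_1G^{\leq1}\cdots\D_j\big(G^{\leq j}\D_jG^j\big)\D_{j+1}G^{j+1}\cdots\D_kG^k,\qquad1\leq j\leq k.
$$
In the $j$th error term, blocks $j-1$ and $j$ each carry at most four arguments of Green functions, and the other blocks carry at most three. The derivatives $\partial_z$ and $\partial_{\bar w}$ of a harmonic function are weighted averages over small circles. So Lemma~\ref{lem:fourier} applies with $p=k+1$ and $d=k$. It gives
\begin{equation}\label{eq:error}
\sum_\gamma|K_n(z,\gamma w)-M(\gamma)|^2=O(\ell^{-3k-2}),
\end{equation}
where $M(\gamma)$ is $\partial_z\partial_{\bar w}$ of the main term. Only the off-diagonal kernels $t_\ell$ occur in $M$.

Let $\G^j\subset\G_n$ be the group of block $j$. Then $M$ is supported on $\G^0\G^1\cdots\G^k$. The retractions that kill basis elements show that $\G^j\cong\G_n^B$ and that $\G^{j-1}\cap\langle\G^j,\dots,\G^k\rangle=\langle b_j\rangle$. So each element of $\G^0\cdots\G^k$ is uniquely of the form
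$$
\gamma=\gamma_0\,b_1^{i_1}\,\gamma_1\,b_2^{i_2}\cdots b_k^{i_k}\,\gamma_k,\qquad i_j\in\Z,
$$
where $\gamma_0$, $\gamma_j$ (for $0<j<k$) and $\gamma_k$ run through fixed representatives of $\G^0/\langle b_1\rangle$, $\langle b_j\rangle\backslash\G^j/\langle b_{j+1}\rangle$ and $\langle b_k\rangle\backslash\G^k$. For fixed $\vec\gamma=(\gamma_0,\dots,\gamma_k)$ we have
$$
M(\gamma)=\int\prod_{j=1}^kt_\ell(s_j-s_j'-i_j)\;d\nu_{\vec\gamma}(s,s').
$$
Here $s_j,s_j'\in\R$ parametrize the two sides of the base strip over neck $j$, and $\nu_{\vec\gamma}$ has density
$$
\partial_zG^0(z,\gamma_0s_1)\,G^1(s_1',\gamma_1s_2)\cdots\partial_{\bar w}G^k(s_k',\gamma_kw).
$$
This measure does not depend on $\ell$. By definition, the squares of the total masses of the $\nu_{\vec\gamma}$ sum to $x_n(z)y_n^{k-1}x_n'(w)$. Their total variations are square-summable, by Lemma~\ref{lem:xy}(1) and the gradient estimate $|\partial G|\leq CG$.

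The Riemann sums $\ell^3\sum_{i\in\Z}t_\ell(x-i)t_\ell(x'-i)$ are uniformly bounded, and for all $x,x'$ they converge to $c_0=\int t^2$. By dominated convergence,
$$
\ell^{3k}\sum_\gamma M(\gamma)^2\to c_0^kx_n(z)y_n^{k-1}x_n'(w),\qquad\sum_\gamma|M(\gamma)|^2=O(\ell^{-3k}).
$$
By \eqref{eq:error} and the Cauchy--Schwarz inequality, $Q_n(z,w)-\sum M(\gamma)^2=O(\ell^{-3k-1})$. This completes the proof.
\end{proof}

\section{Appendix: Convergence of Bergman kernels}

The following is a variant of Kazhdan's theorem on towers of covers. For a compact base and an arbitrary limiting Galois cover, see Baik, Shokrieh and Wu \cite{BSW}. We include a proof because our base has cusps.

\begin{lemma}\label{lem:kazhdan}
In the notation of Section~\ref{sec:vN}, $Q_{n,q}\to Q_n$ pointwise and locally boundedly on $X\times X$.
\end{lemma}

\begin{proof}
Let $K_{n,q}$ be the Bergman kernel of $\ov S_{n,q}$, pulled back to $X_n$. On the diagonal it is bounded by a fixed multiple of the hyperbolic area form of $X$. Over the thick part this follows by comparison with embedded disks. Over a cusp, compare with a component of the preimage of a fixed cusp neighborhood. That component is a punctured disk, whose Bergman kernel is bounded by a universal multiple of its own hyperbolic area form.

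Let $K'$ be a locally uniform subsequential limit. Fatou's lemma gives $\|K'(\cdot,w)\|^2\leq K'(w,w)$. The extremal property of $K_n$ then gives $K'(w,w)\leq K_n(w,w)$. By dominated convergence and the Riemann--Hurwitz formula,
$$
\int_XK'(w,w)=\lim_q\frac{\operatorname{genus}(\ov S_{n,q})}{|\G_{n,q}|}=\frac{m-1}2 .
$$

The cover $X_n$ unwraps every cusp, so its injectivity radius is bounded below. For a complete manifold of finite volume with a Galois cover of bounded geometry, Cheeger and Gromov \cite{CG} proved that the alternating sum of the von Neumann dimensions of the spaces of $L^2$ harmonic forms is the Gauss--Bonnet integral. Here only $1$-forms contribute, and half of their dimension comes from holomorphic forms. So $\int_XK_n(w,w)=(m-1)/2$ as well. Hence $K'=K_n$ on the diagonal, and therefore everywhere.

In particular, the squared norm $K_{n,q}(w,w)$ of $K_{n,q}(\cdot,w)$ on $\ov S_{n,q}$ converges to the squared norm of $K_n(\cdot,w)$ on $X_n$. So for large $q$, all but an arbitrarily small part of it is carried by the image of a fixed compact subset of $X_n$. Apply the mean value inequality on disjoint disks about the orbit of $z$. It shows that the sums $\sum_{\gamma\in\G_{n,q}}|K_{n,q}(\gamma z,w)|^2$ are locally bounded and have uniformly small tails. The lemma follows.
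\end{proof}

\end{document}
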